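\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\conn}{\mathsf{Conn}}
\newcommand{\bconn}{\mathsf{bConn}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\title{Nondeterministic Communication Complexity of\\ Graph Connectivity by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For three decades, the best nondeterministic communication lower bound for connectivity of $N$-vertex graphs was the $\Omega(N\log\log N)$ bound of Raz and Spieker [Combinatorica'95].
Zhang [arXiv'26] recently obtained the optimal $\Omega(N\log N)$ bound, using an entropy recurrence built on a randomized edge coloring.

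We give a short, elementary proof of Zhang's theorem.
Let $\cA,\cB$ be families of perfect matchings of $K_{n,n}$ such that every member of $\cA$ forms a Hamiltonian cycle with every member of $\cB$.
We show that $|\cA|\,|\cB| \le (n!)^{3/2}$, which also improves Zhang's exponent of $8/5+o(1)$.
The proof consists of one observation about two consecutive edges of a cycle, a telescoping sum, and a double count.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Connectivity was among the first graph problems studied in two-party communication complexity~\cite{BFS86,HMT88}.
In the problem $\conn_N$, the edges of a graph on $N$ vertices are divided between Alice and Bob, who want to know whether the graph is connected.
Since Alice can send a spanning forest of her part, $\cO(N\log N)$ bits suffice, and deterministic protocols cannot do better~\cite{HMT88}.

Nondeterministic protocols turned out to be harder to analyze.
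\cite{RS95} studied the special case $\bconn_N$, in which each party holds a perfect matching between the same two sets of $n=N/2$ vertices.
Here the union is connected exactly when it is a Hamiltonian cycle.
They proved an $\Omega(N\log\log N)$ lower bound and conjectured that the truth is $\Theta(N\log N)$.
The conjecture was proved by Zhang~\cite{Zha26}, whose proof is the only earlier one we know of.

\subsection{Our Results}

Our contribution is a simpler proof of the main theorem of \cite{Zha26}.

\begin{theorem}[Informal version of Theorem~\ref{thm:nondet} and Corollary~\ref{cor:conn}]
\label{thm:informal}
Both $\bconn_N$ and $\conn_N$ have nondeterministic communication complexity $\Theta(N\log N)$.
\end{theorem}

Following \cite{Zha26}, we bound the size of $1$-monochromatic rectangles by induction on $n$, removing two adjacent vertices at each step.
The difficulty is that this removal is many-to-one.
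\cite{Zha26} controls the loss through cyclic orders of triples, a random coloring with $\cO(\log n)$ scales, an encoding of cycles by unique perfect matchings, and entropy estimates.
We replace all of these by Lemmas~\ref{lem:jump} and~\ref{lem:weight}, each proved in a few lines.
The proof is self-contained, and its only analytic tool is the inequality $m+n/m \ge 2\sqrt{n}$.

The bound also gets slightly better.
We show that $\bconn_{2n}$ needs $\frac12 n\log n-\cO(n)$ bits, compared with $\frac25 n\log n-\cO(n\log\log n)$ in \cite{Zha26}.

\subsection{Related Work}

\paragraph{Rank and fooling sets.}

The matrix of $\bconn_{2n}$ has real rank $2^{\cO(n)}$~\cite{RS95}.
The size of a fooling set is at most quadratic in the rank~\cite{DHS96}, so fooling sets cannot give a superlinear lower bound for this problem.

\paragraph{Randomized protocols.}

With constant error, $\Omega(N\log N)$ bits are needed for one round~\cite{SW15}, two rounds~\cite{RRV26}, and any constant number of rounds~\cite{Zha26}.
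\cite{Zha26} also proves this bound for unboundedly many rounds and polynomially small error.
These are separate theorems, and we do not reprove them.

\paragraph{Other computation models.}

\cite{KN25} uses rectangle covers of the same matrix to prove lower bounds on tropical circuits for the traveling salesperson problem on graphs of small pathwidth.
\cite{Zha26} derives from Theorem~\ref{thm:informal} a tight lower bound for zero-error cut query algorithms.

\section{Technical Overview}
\label{sec:overview}

We recall the approach of \cite{Zha26} and then explain where ours departs from it.
The formal proof does not depend on this section.

\paragraph{Shortcutting.}

A $1$-monochromatic rectangle $\cR$ is a family of Hamiltonian cycles whose edges alternate between the two parties.
Take the cycles in $\cR$ through a given edge $e$, and let each of them skip both endpoints of $e$.
As observed in \cite[Lemma 4.4]{Zha26}, the shorter cycles again form a $1$-monochromatic rectangle.
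Up to $n-1$ cycles of $\cR$ can give the same shorter cycle, one for each position at which $e$ can be put back.
Call their number the \emph{multiplicity} $m$.
The trivial bound $m \le n-1$ only recovers the total number of connected inputs, so one has to save a factor of $n^{\Omega(1)}$ per step.

\cite[Lemmas 4.5 and 4.6]{Zha26} shortcuts the edges of one party, and shows by a global encoding that this party's input has low entropy if $\log m$ is large on average.
We shortcut the edges of both parties, and argue about one cycle at a time.

\paragraph{Two consecutive edges.}

Fix a cycle in $\cR$.
The other cycles with the same shortcut at $e$ arise by letting $e$ jump forward along the cycle.
A jump of one of Alice's edges changes only Bob's input, and vice versa.
Consecutive edges have different owners, so in a rectangle we can combine a jump of one edge with a jump of the next.
If the second jump is at least as long as the first, the combination is disconnected; see Figure~\ref{fig:jump}.

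\begin{figure}[ht]
\[
\begin{array}{ll}
\text{a cycle } H & (0\ 1\ 2\ 3\ 4\ 5\ 6\ 7\ 8\ 9)\\[3pt]
H'\text{: the edge } 0 \to 1 \text{ jumps over four vertices} & (2\ 3\ 4\ 5\ \underline{0\ 1}\ 6\ 7\ 8\ 9)\\[3pt]
H''\text{: the edge } 1 \to 2 \text{ jumps over six vertices} & (3\ 4\ 5\ 6\ 7\ 8\ \underline{1\ 2}\ 9\ 0)\\[3pt]
\text{Bob's edges of } H' \text{ with Alice's edges of } H'' \quad & (0\ 3\ 4\ 5)(1\ 6\ 7\ 8)(2\ 9)
\end{array}
\]
\caption{Two jumps that no $1$-monochromatic rectangle allows together, for $n=5$. Alice owns the edges leaving even vertices, and Bob those leaving odd vertices.}
\label{fig:jump}
\end{figure}

Now walk around the cycle and track the longest jump available, measured in pairs of vertices.
It drops by at least $m-1$ after an edge of multiplicity $m \ge 2$.
It can rise only after an edge of multiplicity $1$, and then by less than $n$.
So either about $\sqrt{n}$ edges have multiplicity $1$, or the average multiplicity is $\cO(\sqrt{n})$.
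In both cases, the sum of $1/m$ over the edges is $\Omega(\sqrt{n})$.

A few edges of multiplicity $1$ have little effect on the average of $\log m$, which is what entropy measures.
We therefore count directly.
Summing $1/m$ over all cycles and edges counts the shorter cycles exactly, and this saves a factor of $\sqrt{n}$ per step.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notation.}

All logarithms are binary.
A directed edge is written $x \to y$, and $(y_1\ y_2\ \cdots\ y_k)$ is the directed cycle $y_1 \to y_2 \to \dots \to y_k \to y_1$.

\paragraph{Matchings and tours.}

An input $(a,b)$ of $\bconn_{2n}$ is a pair of perfect matchings between disjoint sets $U$ and $V$ of size $n$.
We direct Alice's matching $a$ from $U$ to $V$ and Bob's matching $b$ from $V$ to $U$.
The owner of an edge is then determined by the side it leaves, so we identify $(a,b)$ with the directed graph $a \cup b$.
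This graph is a disjoint union of directed cycles.
We call it a \emph{tour} if it is a single cycle, that is, if $\bconn_{2n}(a,b)=1$.
Listing the vertices of a tour from a fixed starting vertex shows that there are $n!\,(n-1)!$ tours.

\paragraph{Communication complexity.}

A \emph{$1$-rectangle} of a problem $f$ is a product $\cA \times \cB$ of a set of Alice's inputs and a set of Bob's inputs that contains no $0$-input of $f$.
The nondeterministic communication complexity of $f$ is $\bfN(f)=\lceil \log C \rceil$, where $C$ is the least number of $1$-rectangles covering $f^{-1}(1)$.
This accounts for protocols with any number of rounds, because the inputs consistent with an accepting transcript form a $1$-rectangle.
A $1$-rectangle of $\bconn_{2n}$ consists of tours.
Combining Alice's edges from one of its tours with Bob's edges from another gives a tour in the same rectangle.

\section{Nondeterministic Lower Bound for Connectivity}
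\label{sec:nondet}

The following is \cite[Theorem 4.1]{Zha26} with explicit bounds.

\begin{theorem}
\label{thm:nondet}
For $n \ge 1$ and $N=2n$, we have
\[\tfrac12\log(n!)-\log n \;\le\; \bfN(\bconn_N) \;\le\; \lceil \log(n!) \rceil.\]
In particular, $\bfN(\bconn_N)=\Theta(N\log N)$.
\end{theorem}

The usual vertex splitting transfers the bound to simple graphs of any order.

\begin{corollary}
\label{cor:conn}
$\bfN(\conn_N)=\Theta(N\log N)$.
\end{corollary}

\begin{proof}
The spanning forest protocol gives the upper bound.
For the lower bound, let $n=\lfloor N/3 \rfloor$, take an input of $\bconn_{2n}$, and add a new vertex $v'$ for each $v \in V$.
Alice keeps her matching, adds all edges $\{v,v'\}$, and attaches $N-3n$ new leaves to a fixed vertex.
Bob replaces each of his edges $v \to u$ by $\{v',u\}$.
The two edge sets are disjoint, and the resulting undirected $N$-vertex graph is connected exactly when the input is a tour.
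\end{proof}

Let $M_n$ be the largest size of a $1$-rectangle of $\bconn_{2n}$.
Theorem~\ref{thm:nondet} comes from the following recurrence, which is proved in Section~\ref{sec:rec}.

\begin{lemma}
\label{lem:rec}
For $n \ge 2$, we have $M_n \le n^{3/2} \cdot M_{n-1}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:nondet}]
Since $M_1=1$, Lemma~\ref{lem:rec} gives $M_n \le (n!)^{3/2}$.
Covering all tours therefore takes at least $n!\,(n-1)!/(n!)^{3/2}=\sqrt{n!}/n$ rectangles.
Conversely, $n!$ rectangles suffice, one for each input of Alice.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rec}}
\label{sec:rec}

Let $n \ge 2$, and let $\cR=\cA \times \cB$ be a $1$-rectangle of size $M_n$.
For an edge $e=(u \to v)$ of a tour $H$, owned by either party, the \emph{shortcut} $H/e$ is obtained by replacing the path $x \to u \to v \to y$ of $H$ with the edge $x \to y$.
It is a tour on the $2(n-1)$ vertices other than $u$ and $v$.
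For each of the $2n^2$ directed edges $e$ between $U$ and $V$, put
\[\cR/e=\{H/e \mid H \in \cR,\ e \in H\}.\]
The first lemma is the observation from \cite[Lemma 4.4]{Zha26}, and we include its proof.

\begin{lemma}
\label{lem:shortcut}
For every directed edge $e$, we have $|\cR/e| \le M_{n-1}$.
\end{lemma}

\begin{proof}
By symmetry, suppose that $e=(u \to v)$ belongs to Alice.
The tours of $\cR$ through $e$ form the product $\{a \in \cA \mid e \in a\} \times \cB$.
Shortcutting deletes $e$ from $a$, and replaces the edges $x \to u$ and $v \to y$ of $b$ with $x \to y$.
The first operation depends only on $a$, and the second only on $b$.
So $\cR/e$ is again a product set.
Its members are tours, so it is a $1$-rectangle on $2(n-1)$ vertices.
\end{proof}

For $H \in \cR$ and $e \in H$, define the \emph{multiplicity}
\[m(H,e)=\bigl|\{H' \in \cR \mid e \in H',\ H'/e=H/e\}\bigr|.\]
For the next two lemmas, fix a tour $H=(x_0\ x_1\ \cdots\ x_{2n-1})$ in $\cR$, and let $e_i=(x_i \to x_{i+1})$.
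Positions along $H$ are taken modulo $2n$.

A tour through $e_i$ with shortcut $H/e_i$ is obtained from $H/e_i$ by inserting $x_i\ x_{i+1}$ just before a vertex on the same side as $x_i$.
These vertices are $x_{i+2s+2}$ for $0 \le s \le n-2$.
Hence there are exactly $n-1$ such tours, namely
\[H_{i,s}=(\,\underbrace{x_{i+2}\ \cdots\ x_{i+2s+1}}_{2s \text{ vertices}}\ \ x_i\ \ x_{i+1}\ \ x_{i+2s+2}\ \cdots\ x_{i+2n-1}\,), \qquad 0 \le s \le n-2.\]
In $H_{i,s}$, the edge $e_i$ has jumped over the next $2s$ vertices, and $H_{i,0}=H$.
Let
\[J_i=\{s \mid H_{i,s} \in \cR\}.\]
Then $0 \in J_i \subseteq \{0,\dots,n-2\}$ and $|J_i|=m(H,e_i)$.

The heart of the proof is that jumps get shorter from one edge to the next.

\begin{lemma}
\label{lem:jump}
If $s \in J_i$ is positive and $t \in J_{i+1}$, then $t<s$.
\end{lemma}

\begin{proof}
Shift the indices so that $i=0$, and suppose that $t \ge s \ge 1$.
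The rectangle contains the tours
\begin{align*}
H_{0,s} &= (x_2\ \cdots\ x_{2s+1}\ \ x_0\ \ x_1\ \ x_{2s+2}\ \cdots\ x_{2n-1}),\\
H_{1,t} &= (x_3\ \cdots\ x_{2t+2}\ \ x_1\ \ x_2\ \ x_{2t+3}\ \cdots\ x_{2n-1}\ \ x_0).
\end{align*}
Both contain the path $x_3 \to \dots \to x_{2s+1}$, which is a single vertex if $s=1$.
The first also contains $x_{2s+1} \to x_0$, and the second contains $x_0 \to x_3$.

One party owns the edges leaving vertices of odd index, and the other owns those leaving vertices of even index.
Take the former from $H_{0,s}$ and the latter from $H_{1,t}$.
The resulting input lies in $\cR$, so it is a tour.
But it contains the cycle
\[x_0 \to x_3 \to \dots \to x_{2s+1} \to x_0,\]
which misses $x_1$.
This is a contradiction.
\end{proof}

Applying Lemma~\ref{lem:jump} all around the tour shows that the multiplicities cannot all be large.

\begin{lemma}
\label{lem:weight}
The tour $H$ satisfies
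\[\sum_{e \in H} \frac{1}{m(H,e)} \ge 2\sqrt{n}.\]
\end{lemma}

\begin{proof}
Write $m_i=|J_i|$ and $d_i=\max J_i$.
We claim that, for every $i$,
\begin{equation}
m_i \le d_i-d_{i+1}+\frac{n}{m_i}. \label{eqn:step}
\end{equation}
If $m_i=1$, this holds because $d_i=0$ and $d_{i+1} \le n-2$.
If $m_i \ge 2$, then by Lemma~\ref{lem:jump}, the $m_i-1$ positive elements of $J_i$ all lie in $\{d_{i+1}+1,\dots,d_i\}$.
Thus $m_i-1 \le d_i-d_{i+1}$, and \eqref{eqn:step} follows from $1 \le n/m_i$.

Sum \eqref{eqn:step} over the $2n$ edges of $H$.
The terms $d_i$ cancel, leaving $\sum_i m_i \le \sum_i n/m_i$.
Since $m+n/m \ge 2\sqrt{n}$ for all $m>0$, we get
\[2n\sum_i \frac{1}{m_i} \;\ge\; \sum_i \Bigl(m_i+\frac{n}{m_i}\Bigr) \;\ge\; 2n \cdot 2\sqrt{n}. \qedhere\]
\end{proof}

It remains to count the shortcuts in two ways.

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
Fix a directed edge $e$, and group the tours of $\cR$ through $e$ by their shortcut.
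There are $|\cR/e|$ groups.
The group of $H$ has size $m(H,e)$, so the numbers $1/m(H,e)$ sum to $1$ within each group.
Summing over all $2n^2$ directed edges, with Lemma~\ref{lem:weight} on the left and Lemma~\ref{lem:shortcut} on the right, gives
\[2\sqrt{n} \cdot M_n \;\le\; \sum_{H \in \cR}\ \sum_{e \in H} \frac{1}{m(H,e)} \;=\; \sum_e |\cR/e| \;\le\; 2n^2 \cdot M_{n-1}. \qedhere\]
\end{proof}

\section*{AI Methodology}

The proof and the text were produced by Claude, an AI model, working from \cite{Zha26}.
The induction on rectangle size through shortcuts, and the idea of bounding their multiplicity, are due to that paper.
Weighting by reciprocal group sizes is a standard counting device.
To our knowledge, Lemmas~\ref{lem:jump} and~\ref{lem:weight} and the bound $M_n \le (n!)^{3/2}$ are new.

\end{document}
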